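\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact laws for the magnitude variability within long ordinal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Ordinal Pattern (OP) records the order of $D$ consecutive values of a signal and drops their magnitudes. The spread of the magnitudes that share an OP has been proposed as a second feature to accompany permutation entropy. Numerical work describes its decay with $D$ as a power law with a noise-dependent exponent. Here, we determine this decay rigorously. Let $V_D$ be the mean logarithm of the standard deviation within OPs, averaged over the positions in the window. For almost every logistic map without an attracting cycle, we prove that $V_D\sim-\lambda D/3$, where $\lambda$ is the Lyapunov exponent, and that the profile across the window is a parabola. For the H\'enon horseshoe, the profile is a tent whose slopes are the two Lyapunov exponents, and the permutation entropy divided by $-2V_D$ converges to the information dimension. With Gaussian observational noise of any positive strength, $V_D=-\frac12\ln D+O(1)$. Hence, the spread decays exponentially for these noiseless maps, and with a universal exponent under noise. The results identify the dynamical invariants that this feature measures and show when it adds information to the entropy rate.
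\end{abstract}

\maketitle

\section{Introduction}

Reducing a long signal to a few numbers is most useful when we know what those numbers measure. For permutation entropy, the Shannon entropy of the Ordinal Patterns (OPs) formed by $D$ consecutive values \cite{BP}, there is a precise answer in an important case. For piecewise monotone interval maps, it grows with $D$ at the rate given by the Kolmogorov-Sinai entropy \cite{BKP,GK}. Some regularity is needed, since this fails for generic continuous maps that preserve Lebesgue measure \cite{MS}.

Much less is known about the magnitudes that the encoding leaves out. Politi \cite{Politi} introduced the standard deviation $\sigma_j$ of the $j$-th value among the windows that share an OP. He observed that it depends on $j$ for chaotic signals, and that $\sigma_D$ decays roughly as $D^{-2}$ for the accessible $D$. He used $\sigma_D$ to correct the permutation entropy and to estimate the fractal dimension. For the H\'enon attractor, whose dimension is about $1.26$, his procedure gives $1.13$, and a variant by Watt and Politi gives about $1.5$ \cite{WP}.

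Tyloo, Gonz\'alez, and Rubido \cite{TGR} averaged $\langle\log\sigma_j\rangle$ over $j$ and paired the result with permutation entropy. They showed numerically that the pair separates regimes of logistic and H\'enon maps, and sleep-wake states, better than the entropy alone. They treated the choice of $j$ as immaterial, and described the dependence on $D$ as a power law with an exponent set by the noise strength. To our knowledge, no asymptotic law for this feature has been proved for a chaotic system, and the invariant that it measures has not been identified.

Here, we derive such laws for the same maps and the same observable. Writing $V_D$ for the averaged feature, we prove that
\begin{equation}
V_D=\begin{cases}
-\dfrac{\lambda}{3}\,D+o(D), & \text{chaotic logistic map},\\[2mm]
-\dfrac{h}{2d_1}\,D+o(D), & \text{H\'enon horseshoe},\\[2mm]
-\dfrac12\ln D+O(1), & \text{either map with Gaussian noise},
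\end{cases}
\end{equation}
where $\lambda$ is the Lyapunov exponent, $h$ the Kolmogorov-Sinai entropy, and $d_1$ the information dimension. For the noiseless maps we also obtain the full dependence on $j$.

Our derivations build on several known ideas. That an OP of a unimodal map allows at most two itineraries appears in the combinatorial work of Elizalde and Moore on the tent map \cite{EM}. We show that both itineraries typically occur, with weights that agree on the exponential scale, and that this produces the factor $1/3$. Locating an extreme value by comparing nearly independent blocks is a standard device; see Ref.~\cite{SS} for related uniformity results. For the H\'enon map we use the coding of Refs.~\cite{DN,SM} and Young's dimension formula \cite{Young}.

\section{Models and Methods}

\subsection{Signals: notation and conventions}

We consider stationary signals $\{X_t\}$ and unit embedding delay. The OP of $(X_1,\dots,X_D)$ is denoted by $\Pi$, and $P(\alpha)=\Prob(\Pi=\alpha)$. Ties have probability zero in all our models. The orbits with OP $\alpha$ form the \emph{cell} of $\alpha$. All probabilities refer to the stationary law, i.e., to an infinitely long record in which a window may start at any time.

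Logarithms are natural, $C$ denotes constants independent of $D$ and $j$, and $L=\lceil\sqrt D\rceil$. An event is \emph{typical} if its probability tends to $1$ as $D\to\infty$, uniformly in $j$. If $A$ is typical, then so is the event $\Prob(A\,|\,\Pi)\ge1/2$, by Markov's inequality.

\subsection{Synthetic models: logistic map}

Let $f(x)=rx(1-x)$ on $[0,1]$, with critical point $c=1/2$, and let $s_t=\sgn(X_t-c)$. A \emph{cylinder} of depth $n$ is an interval of points sharing their first $n$ symbols, and $Z_n(x)$ is the one containing $x$.

We assume the Collet-Eckmann condition, namely that $|(f^n)'(f(c))|$ grows exponentially. It holds at $r=4$ and at Lebesgue-almost every parameter without an attracting cycle \cite{AM}, and such parameters have positive measure \cite{Jak}. The map then has a unique absolutely continuous invariant probability $\mu=\rho\,dx$, which is ergodic. We take $X_1\sim\mu$ and $X_{t+1}=f(X_t)$, and use the following published facts.
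\begin{itemize}
\item[(L1)] $\rho\in L^p$ for some $p>1$ \cite{BRSS}. The support $S$ of $\mu$ is a finite union of intervals, on which $\rho\ge\rho_0>0$ \cite{Keller}. By H\"older's inequality, $\mu(I)\le C|I|^\gamma$ for some $\gamma>0$ and all intervals $I$.
\item[(L2)] The exponent $\lambda=\int\ln|f'|\,d\mu$ is positive and equals $h$ \cite{Keller,Led}.
\item[(L3)] Cylinders of depth $n$ have length at most $Ce^{-\kappa n}$, with $\kappa>0$ \cite{NvS,NS}. In particular, the symbols have entropy rate $h$.
\item[(L4)] $\mu$ is the average of $q\ge1$ measures $\mu_i$ that $f$ permutes cyclically. Under each $\mu_i$ the symbols are weak Bernoulli \cite{Led}. That is, the joint law of the symbols before and after a gap approaches the product of the two laws in total variation as the gap grows, uniformly in its position. Correlations of Lipschitz functions under $(f^q,\mu_i)$ decay exponentially \cite{KN}.
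\end{itemize}

\subsection{Synthetic models: H\'enon map}

The first component of the H\'enon map obeys
\begin{equation}
x_{t+1}=1-a x_t^2+b x_{t-1}. \label{eq:henon}
\end{equation}
We work in the Devaney-Nitecki regime \cite{DN},
\begin{equation}
b>0,\qquad a>\tfrac14(5+2\sqrt5)(1+b)^2, \label{eq:DN}
\end{equation}
which includes all $a\ge4.01$ when $b=0.3$. Define $R_\pm>0$ by $aR_\pm^2=1\pm(1+b)R_+$, and set $m=2aR_-$. Condition~\eqref{eq:DN} gives $m>1+b$. The bounded orbits form a hyperbolic horseshoe, satisfy $R_-\le|x_t|\le R_+$, and correspond one-to-one to the sign sequences $s_t=\sgn x_t$ \cite{DN,SM}. Below, ``orbit'' means bounded orbit.

We draw the signs from the Gibbs measure of a H\"older potential \cite{Bowen}. Independent signs are one example. Such a measure is ergodic, has full support and $h>0$, and mixes exponentially. Flipping one sign changes the measure by a factor bounded away from $0$ and $\infty$. Hence, given all the other signs, each sign takes either value with probability bounded away from zero. The Lyapunov exponents are $\lambda_u>0>\lambda_s$, and Young's formula \cite{Young} reads
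\begin{equation}
d_1=h\left(\frac1{\lambda_u}+\frac1{|\lambda_s|}\right). \label{eq:young}
\end{equation}

The difference $\Delta=y-x$ between two distinct orbits satisfies
\begin{equation}
\Delta_{t+1}+a(x_t+y_t)\Delta_t-b\Delta_{t-1}=0, \label{eq:diff}
\end{equation}
and $a|x_t+y_t|\ge m$ wherever the signs agree. This has four consequences.
\begin{itemize}
\item[(H1)] If the signs agree on $[t-n,t+n]$, then $|\Delta_t|\le2R_+\vartheta^n$, with $\vartheta=(1+b)/m<1$.
\item[(H2)] If they agree at all $t\le n$, then for these $t$ we have $\sgn\Delta_{t+1}=-s_t\sgn\Delta_t$ and $m-b\le|\Delta_{t+1}/\Delta_t|\le\Lambda:=2aR_++b$.
\item[(H3)] If they agree at all $t\ge n$, then for these $t$ we have $\sgn\Delta_{t-1}=s_t\sgn\Delta_t$ and $m-1\le b|\Delta_{t-1}/\Delta_t|\le2aR_++1$.
\item[(H4)] There are H\"older functions $\psi_u,\psi_s$ of the sign sequence, with means $\lambda_u,\lambda_s$, such that in cases (H2) and (H3), respectively,
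\[
\ln\left|\frac{\Delta_{n+1}}{\Delta_j}\right|=\sum_{t=j}^n\psi_u(t)+O(1),\qquad
\ln\left|\frac{\Delta_j}{\Delta_{n-1}}\right|=\sum_{t=n}^j\psi_s(t)+O(1).
\]
Here $\psi(t)$ is evaluated on the signs of $x$ shifted by $t$.
\end{itemize}
Property (H1) follows by iterating $m|\Delta_t|\le|\Delta_{t+1}|+b|\Delta_{t-1}|$. In (H2) we must have $|\Delta_{t-1}|\le|\Delta_t|$. Otherwise, Eq.~\eqref{eq:diff} makes $|\Delta|$ grow backwards by at least $(m-1)/b>1$ per step, contradicting boundedness. The sign and the bounds then follow from Eq.~\eqref{eq:diff}. In (H3), growth forwards by $m-b>1$ is excluded in the same way, so $|\Delta_{t+1}|\le|\Delta_t|$. Property (H4) is the standard bounded distortion along unstable and stable leaves of a hyperbolic set \cite{KH}. It applies because (H2) and (H3) make $|\Delta_t|$ comparable to the planar distance between the orbits.

\subsection{Statistical measures: permutation entropy and magnitude variability}

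Let $\sigma_j(\alpha)$ be the standard deviation of $X_j$ given $\Pi=\alpha$. We study
\begin{equation}
H_D=-\sum_\alpha P(\alpha)\ln P(\alpha),\qquad
\langle\ln\sigma_j\rangle=\sum_\alpha P(\alpha)\ln\sigma_j(\alpha),\qquad
V_D=\frac1D\sum_{j=1}^D\langle\ln\sigma_j\rangle .
\end{equation}
Up to a factor $\ln2$, $V_D$ is the average magnitude variability of Ref.~\cite{TGR}. Our lower bounds for the noiseless maps come from the following lemma, where $A_\alpha=A\cap\{\Pi=\alpha\}$.

\begin{lemma}\label{lem:tools}
(a) Let $J$ map $A_\alpha$ injectively into the cell of $\alpha$. Suppose that $|X_j\circ J-X_j|\ge\delta$ on $A_\alpha$, and that $\Prob(JB)\ge\omega\,\Prob(B)$ for all $B\subset A_\alpha$, with $\omega\le1$. Then $\sigma_j^2(\alpha)\ge\omega\delta^2\,\Prob(A|\alpha)/4$.

(b) If $\Prob(A_\alpha\cap\{X_j\in I\})\le\Prob(A_\alpha)/2$ for every interval $I$ of length $\delta$, then $\sigma_j^2(\alpha)\ge\delta^2\,\Prob(A|\alpha)/8$.

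(c) Let the signal be bounded, with $\Prob(X_1\in I)\le C|I|^\gamma$. Let $W$ be a word of $D+o(D)$ consecutive symbols from an ergodic binary process of entropy rate $h$, with $H(\Pi|W)=o(D)$. Then, for each $\epsilon>0$, typically $P(\Pi)\ge e^{-(h+\epsilon)D}$. Moreover, the variables $D^{-1}\ln\sigma_j(\Pi)$ are uniformly integrable.
\end{lemma}

\begin{proof}
Let $\bar x$ be the mean of $X_j$ on the cell. For (a), we integrate $(X_j-\bar x)^2$ over $A_\alpha$ and over $JA_\alpha$ to obtain
\[
2P(\alpha)\sigma_j^2(\alpha)\ge\omega\int_{A_\alpha}\left[(X_j-\bar x)^2+(X_j\circ J-\bar x)^2\right]d\Prob\ge\tfrac12\omega\delta^2\,\Prob(A_\alpha).
\]
For (b), we centre $I$ at $\bar x$. For (c), we note that $-\ln P(\Pi)\le-\ln\Prob(W)-\ln\Prob(\Pi|W)$. Divided by $D$, the right side tends to $h$ in $L^1$, by the Shannon-McMillan theorem. Finally, (b) with $A$ the whole space and $C\delta^\gamma=P(\alpha)/2$ gives $\gamma^{-1}\ln P(\alpha)-C\le\ln\sigma_j(\alpha)\le C$.
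\end{proof}

Part (c) lets us pass from typical values of $D^{-1}\ln\sigma_j(\Pi)$ to their means.

\section{Results}

\subsection{Ordinal pattern analysis of the noiseless logistic map}

\begin{result}\label{res:log}
For every Collet-Eckmann logistic map, uniformly in $j$ and with $\theta=j/D$,
\begin{equation}
\frac1D\langle\ln\sigma_j\rangle=-\frac\lambda2\,(1-\theta^2)+o(1). \label{eq:parabola}
\end{equation}
Consequently, $V_D/D\to-\lambda/3$ and $H_D/V_D\to-3$.
\end{result}

Let $t^*\in\{1,\dots,D-1\}$ be the time of closest approach to $c$. Since $X_{t^*+1}$ is the largest of $X_2,\dots,X_D$, the OP determines $t^*$. For every other $t\le D-1$ we have $s_t=\sgn(X_t-X_{t^*})$. Thus, the OP determines all of $s_1,\dots,s_{D-1}$ except possibly $s_{t^*}$, and each cell lies in at most two cylinders of depth $D-1$. We first locate $t^*$, and then show that $s_{t^*}$ really is undetermined.

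\begin{lemma}\label{lem:unif}
The ratio $t^*/D$ converges in law to the uniform distribution on $[0,1]$.
\end{lemma}

\begin{proof}
It suffices to work under one $\mu_i$. Fix $\delta<1/4$ and a block of $n=\lfloor\delta D\rfloor$ consecutive times in $[2,D]$. We translate it by multiples of a step that is divisible by $q$ and lies in $[n+2L,n+2L+q)$. For large $D$, this gives $K=\lceil1/\delta-3\rceil$ blocks in $[2,D]$, including the original one.

For each block, record the rightmost cylinder of depth $L$ that the orbit visits during the block. These $K$ records have the same law and depend on groups of symbols separated by gaps of at least $L$. By (L4), their joint law is within $o(1)$ of that of independent copies. For independent copies, a tie has probability at most $K^2nq\max_Z\mu(Z)$, which tends to zero by (L1) and (L3).

If $t^*+1$ lies in the original block, no record is to the right of that block's record. By symmetry, this has probability at most $1/K+o(1)\le\delta/(1-3\delta)+o(1)$. Covering $[uD,vD]$ by such blocks and letting $\delta\to0$ gives $\limsup\Prob(u\le t^*/D\le v)\le v-u$ for all $u<v$. This forces the uniform limit.
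\end{proof}

Let $I_0$ be the closed interval with endpoints $X_{t^*}$ and $1-X_{t^*}$. As long as $k<t^*$ and $f(c)\notin I_{k-1}$, let $I_k$ be the preimage of $I_{k-1}$ under the branch of $f$ that contains $X_{t^*-k}$. This point is an endpoint of $I_k$, and $I_k$ lies in a cylinder of depth $k$.

\begin{lemma}\label{lem:twin}
Typically, $I_0,\dots,I_{t^*-1}$ are all defined and pairwise disjoint, and $X_{t^*-k}$ is the only one of $X_1,\dots,X_D$ in $I_k$.
\end{lemma}

\begin{proof}
We first show that, typically, $X_D$ lies in none of the intervals that are defined. If $X_D\in I_k$ with $k\le L$, then $X_{D+k}\in I_0$. The closest approach to $c$ during $[1,D+L]$ then occurs at a time $\ge D$, which has vanishing probability by Lemma~\ref{lem:unif}. If $X_D\in I_k$ with $k>L$, then the word of length $L$ starting at time $D$ also started at most $D$ steps earlier. The Wyner-Ziv theorem \cite{WZ} states that the backward recurrence time $N_L$ of this word satisfies $L^{-1}\ln N_L\to h$ in probability. Since $h>0$ and $L^{-1}\ln D\to0$, this case also has vanishing probability.

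Assume now that $X_D$ avoids the intervals, and suppose that $X_t\in I_k$ with $t\le D$ and $t\ne t^*-k$. If $t+k\ge D$, iterating puts $X_D$ in one of the intervals. If $t+k<D$, then $X_{t+k}\in I_0$, contradicting the choice of $t^*$. Hence, $I_k$ contains no other point of the window.

If $f(c)\in I_k$ with $k\le t^*-2$, then $X_{t^*-k}\le X_{t^*+1}\le f(c)$ puts $X_{t^*+1}$ in $I_k$, which we have just excluded. Therefore, the construction continues up to $k=t^*-1$.

Finally, if two of the intervals meet, iterating shows that $I_0$ meets some $I_n$ with $n\ge1$. As $X_{t^*-n}\notin I_0$, the interval $I_n$ contains an endpoint of $I_0$. Both endpoints map to $X_{t^*+1}$, so $X_{t^*+1}\in I_{n-1}$, which is again excluded.
\end{proof}

The opposite endpoints of $I_{t^*-1},\dots,I_0$ form a \emph{twin} orbit, which joins the original one at time $t^*+1$. By Lemma~\ref{lem:twin}, the twin has the same OP. Let $J$ send $X_1$ to the initial point of its twin. This map is injective on each cell, because the symbols and the value at time $t^*+1$ determine the orbit. On each cylinder it is smooth, with $f^{t^*-1}\circ J=1-f^{t^*-1}$.

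\begin{proof}[Proof of Result~\ref{res:log}]
Set $\ell_j=t^*-j$ if $j\le t^*$, and $\ell_j=D-j$ otherwise. We claim that, for each $\epsilon>0$, typically
\begin{equation}
\left|\ln\sigma_j(\Pi)+\lambda\ell_j\right|\le6\epsilon D. \label{eq:claim}
\end{equation}

\emph{Upper bound.} All orbits in a cell share the $\ell_j$ symbols starting at time $j$, so $\sigma_j(\Pi)\le|Z_{\ell_j}(X_j)|$. For $\mu$-almost every $x$ and large $n$ we have $Z_n(x)\subset S$, and hence $|Z_n(x)|\le\mu(Z_n(x))/\rho_0$. The Shannon-McMillan-Breiman theorem gives $\ln|Z_n(x)|\le-(\lambda-\epsilon)n+\Gamma(x)$ for all $n$, with $\Gamma$ finite almost everywhere. The law of $\Gamma(X_j)$ does not depend on $j$ or $D$, which proves the upper bound.

\emph{A typical event.} Choose $\delta_0>0$ with $\int\ln(|f'|+\delta_0)\,d\mu<\lambda+\epsilon/2$. Let $A$ be the event on which Lemma~\ref{lem:twin} holds, $\rho(X_1)\le e^{\epsilon D}$, $|I_0|\ge e^{-\epsilon D}$, $JX_1\in S$, and, for all $1\le u\le v\le D$,
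\[
\sum_{t=u}^{v-1}\ln|f'(X_t)|\ge\lambda(v-u)-\epsilon D,\qquad
\sum_{t=u}^{v-1}\ln\left(|f'(X_t)|+\delta_0\right)\le\lambda(v-u)+\epsilon D .
\]
This event is typical. The sums are controlled by Birkhoff's theorem, and $|I_0|$ by (L1) and a union bound. For $JX_1\in S$, we use $|JX_1-X_1|\le Ce^{-\kappa t^*}$, Lemma~\ref{lem:unif}, and the fact that $S$ is a finite union of intervals.

Let $W=(s_1,\dots,s_{D-1})$. We have $H(W|\Pi)\le\ln2$, and $H_D/D\to h$ by the theorem of Bandt, Keller, and Pompe \cite{BKP}. Hence, $H(\Pi|W)=o(D)$ and Lemma~\ref{lem:tools}(c) applies. We may thus restrict attention to OPs with $P(\alpha)\ge e^{-(\lambda+\epsilon)D}$ and $\Prob(A|\alpha)\ge1/2$.

\emph{Lower bound for $j>t^*$.} The map $f^{j-1}$ is monotone on each of the two cylinders that cover the cell. A change of variables gives
\[
\Prob(A_\alpha\cap\{X_j\in I\})\le2e^{2\epsilon D-\lambda(j-1)}|I|.
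\]
For large $D$, Lemma~\ref{lem:tools}(b) therefore applies with $\delta=e^{-\lambda(D-j)-4\epsilon D}$.

\emph{Lower bound for $j\le t^*$.} By (L3), $\sup_{I_k}|f'|\le|f'(X_{t^*-k})|+\delta_0$ for all but a bounded number of $k$. Thus, on $A$ and for large $D$,
\[
\sup_{I_k}|(f^k)'|\le e^{\lambda k+2\epsilon D}\qquad(0\le k<t^*).
\]
At time $j$, the twins are therefore separated by $|I_{t^*-j}|\ge e^{-\lambda(t^*-j)-3\epsilon D}$. The same estimate gives
\[
|J'(X_1)|=\frac{|(f^{t^*-1})'(X_1)|}{|(f^{t^*-1})'(JX_1)|}\ge e^{-3\epsilon D}.
\]
Using $\rho(JX_1)\ge\rho_0$ and $\rho(X_1)\le e^{\epsilon D}$, we get $\mu(JB)\ge\rho_0e^{-4\epsilon D}\mu(B)$ for $B\subset A_\alpha$. Lemma~\ref{lem:tools}(a) now completes the proof of Eq.~\eqref{eq:claim}.

\emph{Averaging.} By uniform integrability, $\langle\ln\sigma_j\rangle=-\lambda\,\E\ell_j+o(D)$ uniformly in $j$. By Lemma~\ref{lem:unif},
\[
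\frac{\E\ell_j}{D}=\int_\theta^1(u-\theta)\,du+\theta(1-\theta)+o(1)=\frac{1-\theta^2}{2}+o(1).
\]
This is Eq.~\eqref{eq:parabola}, and the mean of $(1-\theta^2)/2$ over $[0,1]$ is $1/3$.
\end{proof}

Had the OP determined every symbol, we would have found $\ell_j=D-j$ and the constant $1/2$. The single undetermined symbol changes the leading term.

\subsection{Ordinal pattern analysis of the noiseless H\'enon map}

\begin{result}\label{res:hen}
Under Eq.~\eqref{eq:DN}, for every Gibbs measure of a H\"older potential, uniformly in $j$ and with $\theta=j/D$,
\begin{equation}
\frac1D\langle\ln\sigma_j\rangle=-\min\left\{|\lambda_s|\,\theta,\ \lambda_u(1-\theta)\right\}+o(1). \label{eq:tent}
\end{equation}
Moreover, $H_D/D\to h$, $V_D/D\to-h/(2d_1)$, and
\begin{equation}
\lim_{D\to\infty}\frac{H_D}{-2V_D}=d_1. \label{eq:dim}
\end{equation}
\end{result}

A standard deviation can be dominated by very rare outliers, so we need to control every orbit in a cell. The next lemma does this, and shows that there are no twins in the interior of the window when $b>0$.

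\begin{lemma}\label{lem:rigid}
There are integers $M$ and $N$ with the following property. If the signs of an orbit $x$ on $[1,D]$ contain every word of length $2N+1$, then every orbit $y$ with the same OP has the same signs as $x$ on $[M+1,D-M]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the orbits closest to zero.} By (H2) and (H3), flipping $s_k$ or $s_{-k}$, with $k\ge1$, changes $|x_0|$ by a nonzero amount whose sign is, respectively,
\[
-\prod_{t=1}^k(-s_t)\qquad\text{or}\qquad-\prod_{t=1}^ks_{-t}.
\]
Minimisers of $|x_0|$ with $s_0=\pm$ exist by compactness, and for them all these signs must be positive. Hence, they are the unique orbits $x^\pm$ with sign sequences
\[
\cdots+\,+\,+\,-\ \underline{\pm}\ +\,-\,-\,-\cdots,
\]
where time $0$ is underlined. No orbit takes a value in $(x_0^-,x_0^+)$, and only shifts of $x^\pm$ attain the endpoints. For $\delta>0$, let $G_\delta=(x_0^--\delta,x_0^++\delta)$.

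\emph{Step 2: given $\delta$, if $N$ is large, the signs of $x$ and $y$ can differ in the window only at times $v$ with $x_v\in G_\delta$.} Flip a distant future sign of $x^+$ to obtain an orbit $z$. By (H2),
\[
z_{-1}>x^+_{-1},\qquad x_0^+<z_0<x_0^++\delta,\qquad z_1<x_1^+.
\]
Let $t$ and $u$ be times at which $x$ shows the central words of length $2N+1$ of $x^+$ and $z$. For large $N$, (H1) gives
\[
x_{u-1}>x_{t-1},\qquad x_t<x_u<x_0^++\delta,\qquad x_{u+1}<x_{t+1}.
\]
The orbit $y$ obeys the same order relations. Equation~\eqref{eq:henon} reads $ay_t^2=1+by_{t-1}-y_{t+1}$, so $|y_u|>|y_t|$. Together with $y_u>y_t$, this gives $y_u>0$. Hence, $y_v>0$ whenever $x_v\ge x_0^++\delta$.

For the negative side, flip a distant past sign of $x^-$. By (H3), the resulting orbit has
\[
z_{-1}>x^-_{-1},\qquad x_0^--\delta<z_0<x_0^-,\qquad z_1<x_1^-.
\]
The same argument gives $|y_u|>|y_t|$ and $y_u<y_t$, so $y_u<0$. Hence, $y_v<0$ whenever $x_v\le x_0^--\delta$.

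\emph{Step 3: choice of constants.} By (H3), $x_1^+>x_1^-$. Flip a distant future sign of $x^+$ to obtain an orbit $w$ with $x_1^-<w_1<x_1^+$. Its sequence has five sign changes, whereas those of $x^\pm$ have three. So $w$ is not a shift of $x^\pm$, and it never enters $[x_0^-,x_0^+]$. Let $\epsilon_0=\min\{x_1^+-w_1,\,w_1-x_1^-\}$, and choose $M\ge3$ with $2R_+\vartheta^{M-2}<\epsilon_0/4$.

By compactness and Step 1, we can choose $\delta$ so that every orbit whose value at time $0$ is in $G_\delta$ has the signs of $x^+$ or $x^-$ on $[-M,M]$. We also require that $w_t\notin\overline{G_\delta}$ for $|t|\le M$. Finally, we take $N\ge M$ so large that Step 2 holds, and that any orbit with the central word of $w$ avoids $G_\delta$ for $|t|\le M$.

\emph{Step 4: no interior disagreement.} Suppose that the signs of $x$ and $y$ differ at $t\in[M+1,D-M]$. Then $x$ follows the signs of $x^\pm$ for $M$ steps on either side of $t$. By Steps 2 and 3, any disagreement at a time $v$ requires $x_{v-1}<0<x_{v+1}$. In the sequences of $x^\pm$ this happens only at the centre. Hence, $y$ follows the signs of $x^\mp$ for $M-1$ steps on either side of $t$. By (H1), $x_{t+1}$ and $y_{t+1}$ are within $\epsilon_0/4$ of $x_1^\pm$ and $x_1^\mp$, respectively.

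Now let $u$ be a time at which $x$ shows the central word of $w$. By Step 2, both $x$ and $y$ follow the signs of $w$ for $M$ steps on either side of $u$. So $x_{u+1}$ and $y_{u+1}$ are both within $\epsilon_0/4$ of $w_1$. Then $x_{t+1}-x_{u+1}$ and $y_{t+1}-y_{u+1}$ have opposite signs, which contradicts the equality of the OPs.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:hen}]
\emph{Gaps between values.} Fix $k\ge1$ and condition on all signs up to time $k$. By (H2), two continuations that first differ at time $k+n$ have $|\Delta_k|\ge2R_-\Lambda^{-n}$ and $|\Delta_0|\le|\Delta_k|/(m-b)$. Therefore, all continuations for which $X_k-X_0$ lies in a given interval of length $\delta$ share their first $\ln(1/\delta)/\ln\Lambda-C$ signs. The same holds for $X_k$. Each prescribed sign has conditional probability bounded away from $1$. So, for some $\gamma>0$ and uniformly in $k$,
\[
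\Prob(|X_k-X_0|\le\delta)\le C\delta^\gamma,\qquad\Prob(X_k\in I)\le C|I|^\gamma.
\]
Let $A$ be the event that all differences among $X_1,\dots,X_D$ exceed $4R_+\vartheta^L$ in absolute value. Then $\Prob(A^c)\le CD^2\vartheta^{\gamma L}$. On $A$, (H1) shows that every orbit sharing the word $W=(s_{1-L},\dots,s_{D+L})$ with $X$ has the same OP.

\emph{Entropy.} Fano's inequality gives $H(\Pi|W)\le\ln2+\Prob(A^c)\ln D!=O(1)$, so Lemma~\ref{lem:tools}(c) applies. Conversely, the OP and the number of negative values determine $s_1,\dots,s_D$. Hence, $H(s_1,\dots,s_D)-\ln(D+1)\le H_D\le H(W)+O(1)$, and $H_D/D\to h$.

\emph{Lower bound.} Let $J$ flip the sign at time $D+L+1$. It preserves the OP on $A$ and changes probabilities by a bounded factor. By (H4) and Birkhoff's theorem, it typically moves $X_j$ by at least $e^{-\lambda_u(D-j)-\epsilon D}$. Flipping the sign at time $-L$ instead typically moves $X_j$ by at least $e^{-|\lambda_s|j-\epsilon D}$. Applying Lemma~\ref{lem:tools}(a) to each flip gives, typically,
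\[
\ln\sigma_j(\Pi)\ge-\min\{|\lambda_s|j,\ \lambda_u(D-j)\}-2\epsilon D.
\]

\emph{Upper bound.} By ergodicity and full support, $X$ typically satisfies the hypothesis of Lemma~\ref{lem:rigid}. For any $y$ in its cell, let $z$ have the signs of $X$ for $t\le D-M$ and those of $y$ afterwards. Then $z$ and $X$ agree at all $t\le D-M$, while $z$ and $y$ agree at all $t\ge M+1$. Since $\psi_s$ is H\"older, its sums along $z$ and along $X$ over subintervals of $[M+1,D-M]$ differ by $O(1)$. Property (H4) and Birkhoff's theorem give, typically and for all such $y$ at once,
\[
|y_j-X_j|\le e^{-\lambda_u(D-j)+\epsilon D}+e^{-|\lambda_s|j+\epsilon D}.
\]
For $j$ within $M$ of either end, this bound is trivial. It controls the range of the $j$-th value on the cell, and hence $\sigma_j(\Pi)$.

Uniform integrability now gives Eq.~\eqref{eq:tent}. The area of the tent is $\frac12(1/\lambda_u+1/|\lambda_s|)^{-1}$, which equals $h/(2d_1)$ by Eq.~\eqref{eq:young}.
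\end{proof}

\subsection{Ordinal pattern analysis of signals with observational noise}

Let $Y_t=X_t+\eta\xi_t$, where $\eta>0$ and the $\xi_t$ are independent standard normal variables, independent of $X$. In this subsection, $\Pi$, $\sigma_j$, and $V_D$ refer to $Y$. We assume that $X$ is stationary with values in a bounded interval, and that every Lipschitz function $g$ on this interval satisfies
\begin{equation}
\mathrm{Var}\sum_{t=1}^Dg(X_t)\le C_0\,D\,\mathrm{Lip}(g)^2. \label{eq:var}
\end{equation}
This follows from summable correlations, so it holds for both models above. For a logistic map with $q>1$ bands, we first group the terms in blocks of $q$, whose mean is the same under every $\mu_i$.

\begin{result}\label{res:noise}
For every $\eta>0$, we have $\sigma_j(\alpha)\ge\eta/\sqrt D$ for all $D$, $j$, and $\alpha$. Moreover, there is a constant $C_\eta$ independent of $D$ such that
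\begin{equation}
\ln\eta\le V_D+\tfrac12\ln D\le C_\eta. \label{eq:noise}
\end{equation}
\end{result}

\begin{proof}
The mean $\bar\xi$ of $\xi_1,\dots,\xi_D$ is independent of $X$ and of the residuals $\xi_t-\bar\xi$. Adding a constant to a window does not alter its OP, so $X$ and the residuals determine $\Pi$. Given $\Pi$, the value $Y_j$ is therefore the sum of $\eta\bar\xi$, which has variance $\eta^2/D$, and an independent term. This proves the lower bounds.

Let $F$ and $Q$ be the distribution and quantile functions of $Y_1$, and let $F_D$ and $Q_D$ be their empirical versions for the window. Given $\Pi$, the $Y_j$ are the order statistics in a known arrangement. We can thus average over ranks instead of positions, and Jensen's inequality gives
\begin{equation}
V_D\le\frac12\int_0^1\ln\E\left[(Q_D(u)-Q(u))^2\right]du. \label{eq:jensen}
\end{equation}

Define $w(u)=(1+|Q(u)|)^{-1}\min_{|y-Q(u)|\le1}F'(y)$. With $z=|y-Q(u)|$, we have $1+|y|\ge(1+z)/(1+|Q(u)|)$, and hence
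\[
|F(y)-u|\,(1+|y|)\ge w(u)\min\{z,1\}(1+z)\ge w(u)\,z .
\]
Up to a null set, $u$ lies between $F(y)$ and $F_D(y)$ exactly when $y$ lies between $Q(u)$ and $Q_D(u)$. Integrating the last inequality over this region, in the two possible orders, yields
\begin{equation}
\int_0^1w(u)\,(Q_D(u)-Q(u))^2\,du\le\int_{\mathbb R}(F_D(y)-F(y))^2(1+|y|)\,dy. \label{eq:area}
\end{equation}

Let $g_y(x)=\Prob(x+\eta\xi_1\le y)$. Conditioning on $X$ and using Eq.~\eqref{eq:var}, we find
\[
\E(F_D(y)-F(y))^2\le\frac1D\left[C_0\,\mathrm{Lip}(g_y)^2+F(y)(1-F(y))\right].
\]
Since $X$ is bounded, both terms have Gaussian tails in $y$. The right side of Eq.~\eqref{eq:area} thus has mean at most $C/D$. Inserting the weight $w$ in Eq.~\eqref{eq:jensen} and applying Jensen's inequality in $u$ gives
\[
V_D\le\frac12\ln\frac CD+\frac12\int_0^1\ln\frac1{w(u)}\,du .
\]
Finally, $F'(y)\ge e^{-C(1+y^2)}$, so $\ln[1/w(u)]\le C(1+Q(u)^2)$. This is integrable because $\E Y_1^2<\infty$.
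\end{proof}

\section{Discussion}

The numerical success of the magnitude variability in Ref.~\cite{TGR} raises the question of what it adds to permutation entropy. For long windows, our results answer it in two contrasting cases.

For the logistic family, the point $(V_D,H_D)/D$ converges to $(-\lambda/3,\lambda)$. All the parameters covered by Result~\ref{res:log} end up on one ray, so any extra discrimination must come from terms of lower order in $D$. For the H\'enon horseshoe, the two features determine two invariants, $h$ and $d_1$. Equation~\eqref{eq:dim} gives the dimension as a ratio, without the tuning or slope fitting of Refs.~\cite{Politi,WP}, and the profile gives both Lyapunov exponents.

The gain is clearest for independent fair signs. There, $P(\alpha)\le(D+1)2^{-D}$ and $H_D/D\to\ln2$. Hence, the Shannon entropy and the min-entropy $-\ln\max_\alpha P(\alpha)$ both grow at rate $\ln2$ for every $a$ and $b$ in Eq.~\eqref{eq:DN}, and these rates cannot tell the maps apart. In contrast, since $|\lambda_s|=\lambda_u-\ln b$, the limit of $V_D/D$ determines $\lambda_u$ at fixed $b$. This exponent varies with $a$, because (H2) gives $\lambda_u\ge\ln(m-b)$, which diverges as $a\to\infty$.

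The results also revise two working assumptions. First, the position $j$ matters at leading order for the noiseless maps. Equations~\eqref{eq:parabola} and \eqref{eq:tent} vanish at $j=D$, so they are compatible with a power law for Politi's last component, but that power law does not carry over to the average. Second, the asymptotic exponent under noise is $1/2$ for every $\eta>0$. Slopes that vary with the noise strength are therefore finite-$D$ effects. By Eq.~\eqref{eq:noise}, the noiseless laws cannot persist beyond $D$ of order $\ln(1/\eta)$ when $\eta$ is small.

Our analysis has limits. The noiseless laws are asymptotic, and we give no convergence rates. They concern exact probabilities, whose estimation by counting OPs requires records that grow exponentially with $D$. They therefore do not contradict the measurements at small $D$ in Ref.~\cite{TGR}, and we report no simulations or data analysis. Result~\ref{res:log} covers a pair of logistic maps when it is uncoupled or synchronised, but not otherwise. The horseshoe is a chaotic saddle, and Result~\ref{res:hen} does not cover the attractor at $a=1.4$, $b=0.3$.

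That attractor is the natural next case. The logistic map has $d_1=1$ but $H_D/(-2V_D)\to3/2$, so a single fold is enough to break Eq.~\eqref{eq:dim}. Whether the homoclinic tangencies of the H\'enon attractor create twin orbits in a similar way, and which constant they produce, remains open.

\end{document}
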